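\documentclass[11pt,a4paper]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\DeclareMathOperator*{\E}{\mathbb{E}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dens}{dens}
\DeclareMathOperator{\proj}{proj}
\DeclareMathOperator{\diag}{diag}
\newcommand{\norm}[1]{\left\|#1\right\|}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\bi}{\mathbf{i}}
\newcommand{\bw}{\mathbf{w}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{remark*}{Remark}

\begin{document}

\title{The Optimal Distance of Cohomologies\\ in High Dimensional Expanders}
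\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
How sparse can a non-trivial cohomology class of a high dimensional expander be? Kaufman and Mass bounded the density of a non-trivial $k$-cocycle from below by roughly $\beta^k/(k+1)!$, where $\beta$ is the coboundary expansion of the links. For Ramanujan complexes, the bound of Dikstein and Dinur on $\beta$ turns this into $\exp(-O(k^6\log k))$.

We find the true constant. In every finite partite quotient of the building of $\mathrm{PGL}_{d+1}$, over every local field and with coefficients in any abelian group, a non-trivial $k$-cocycle has density at least
$$\frac{(k+1)!}{(k+1)^{k+1}}-o(1),$$
where the error tends to zero as $d\to\infty$. We construct quotients that attain this value over $\F_2$ whenever $k+1$ is a power of two, and that match its exponential rate $e^{-k}$ for all $k$. We also show that these complexes have cosystolic expansion at least $4^{-k-3}$ in degree $k$. The proofs rest on Morse theory for the Lagrangian of a cocycle, and on a local-to-global theorem in which the expansion of the links affects only the error term.
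\end{abstract}

\section{Introduction}
In a high dimensional expander, every cocycle that is not a coboundary is supported on a constant fraction of the faces. This was discovered by Kaufman, Kazhdan and Lubotzky~\cite{KKL16} and extended to all dimensions by Evra and Kaufman~\cite{EK16}. The smallest such fraction is the \emph{minimal distance} of the cohomology, also known as the cosystole. It is one of the two distances of the quantum codes of~\cite{EKZ20}, and it is the unsatisfiability gap of the 3XOR instances of~\cite{DFHT21}.

The first lower bounds were doubly exponentially small in the degree $k$ of the cocycle~\cite{EK16,KM21}. Kaufman and Mass~\cite{KM22} improved them to $\beta^k/(k+1)!$ by showing that minimal cocycles are double balanced. Their argument passes through the links one dimension at a time, and the $j$-th step costs a factor $j/\beta$. Dikstein and Dinur~\cite{DD23} obtained a bound of the same shape for the cosystolic expansion constant. They proposed finding the exact expansion values of the central examples as a research goal, and noted that the correct dependence on $k$ was unknown.

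In this work we determine the minimal distance for partite quotients of Bruhat--Tits buildings of large dimension, a family that includes the partite Ramanujan complexes of~\cite{LSV05}. The answer contains neither $\beta$ nor a factorial loss. It is the number $\omega_{k+1}$, where
$$\omega_m=\frac{m!}{m^m}\approx\sqrt{2\pi m}\,e^{-m},\qquad\qquad \omega_0=1 .$$

\subsection{Rainbow cocycles}
We first explain where $\omega_{k+1}$ comes from. Give every vertex of a complex one of $k+1$ labels at random, and call a $k$-face \emph{rainbow} if its labels are distinct. Every $(k+1)$-face contains either zero or two rainbow faces. The rainbow faces therefore form a cocycle over $\F_2$, of expected density $\omega_{k+1}$.

This cocycle is a coboundary, since it is bounded by the rainbow $(k-1)$-faces that miss one fixed label. However, the labels need not have global names. Take a cover of the complex with $k+1$ sheets and choose a random lift of every vertex. Call a $k$-face rainbow if the chosen lifts lie in different sheets above it. We again get a cocycle of expected density $\omega_{k+1}$, and this one may be non-trivial. Our main theorem says that no non-trivial class is noticeably sparser.

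\subsection{The Lagrangian of a cocycle}
A point $\mu$ in the geometric realization $|X|$ of a complex is a probability distribution on the vertices of some face. The \emph{Lagrangian} of a $k$-cocycle $z$ is the function $P:|X|\to[0,1]$ that gives the probability that $k+1$ independent samples from $\mu$ form a face in the support of $z$. At the barycenter of such a face $P=\omega_{k+1}$. We show that a cycle on which $z$ is non-zero must reach this level somewhere.

\begin{theorem}[Vanishing below the rainbow level, informal]\label{intro:vanishing}
Let $X$ be any finite simplicial complex and $z$ a $k$-cocycle. The class of $z$ vanishes on every $k$-dimensional complex that is mapped into $\{\mu:P(\mu)<\omega_{k+1}\}$.
\end{theorem}

The reason is a trace computation. At every point of a face of dimension larger than $k$, the function $\log P$ is concave in $k+1$ independent directions. A generic $k$-dimensional complex therefore slides past all the critical points in such faces. The only other critical points at positive levels are the barycenters of the $k$-faces in the support of $z$.

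\subsection{A local-to-global theorem with a sharp constant}
Theorem~\ref{intro:vanishing} suggests the following plan. In an expander, a large random face is a faithful sample of the whole complex, so the value of $P$ at its barycenter is close to the density of $z$. If this density is below $\omega_{k+1}$, then the class of $z$ vanishes on a complex built from typical large faces. It remains to deal with the few atypical ones.

We call the large faces \emph{blocks}. We assume that the complexes formed by the blocks in each link are $\beta$-coboundary expanders, and that a sample is atypical with probability at most $\gamma$.

\begin{theorem}[Local-to-global, informal]\label{intro:ltg}
If $\gamma$ is small in terms of $k$ and $\beta$, then every $k$-cocycle $z$ whose density is noticeably below $\omega_{k+1}$ is the coboundary of a cochain of density at most $4^{k+2}\norm z$.
\end{theorem}

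The factor $(k+1)!/\beta^k$ of Kaufman and Mass still appears in the proof, but it now multiplies only $\gamma$.

\subsection{Application to quotients of buildings}
A \emph{building quotient} of dimension $d$ is a finite partite quotient of the Bruhat--Tits building of $\mathrm{PGL}_{d+1}(F)$, where $F$ is a non-archimedean local field (definition~\ref{def:quotient}). We show that these complexes have blocks for which $\beta$ stays fixed while $\gamma\to0$. This gives our main results. They make no assumption on the size of the residue field.

\begin{theorem}[Lower bound on the distance]\label{thm:main}
For every $k\ge1$ and $\varepsilon>0$ there is $d_0$ with the following property. Let $X$ be a building quotient of dimension $d\ge d_0$ and $A$ an abelian group. Then every $z\in Z^k(X;A)\setminus B^k(X;A)$ satisfies
$$\norm z\ge\frac{(k+1)!}{(k+1)^{k+1}}-\varepsilon .$$
\end{theorem}

\begin{theorem}[The bound is optimal]\label{thm:tight}
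For every $k\ge1$, every sufficiently large $d$ and every prime $p\equiv1\pmod 4$, there are arbitrarily large building quotients $X$ of dimension $d$ over $\Q_p$ with a cocycle $z\in Z^k(X;\F_2)\setminus B^k(X;\F_2)$ such that
$$\norm z\le e^{-k+O(\log^2(k+1))}.$$
If $k+1$ is a power of two, then one can take $\norm z\le (k+1)!/(k+1)^{k+1}$.
\end{theorem}

For example, in degrees $1$, $3$ and $7$, the infimum of the minimal distance over $d$-dimensional building quotients tends to $1/2$, $3/32$ and $315/131072$ as $d\to\infty$.

\begin{theorem}[Cosystolic expansion]\label{thm:expansion}
For every $k\ge0$ there is $d_0$ such that for every building quotient $X$ of dimension $d\ge d_0$, every abelian group $A$ and every $f\in C^k(X;A)$,
$$\norm{\delta f}\ge4^{-k-3}\dist(f,Z^k(X;A)).$$
\end{theorem}

\begin{remark*}
The best published bounds known to us for these two quantities are $\exp(-O(k^6\log k))$, for large residue fields~\cite{KM22,DD23}. Those bounds apply as soon as $d\ge k+2$, whereas we need $d$ to be much larger than $k$. Our hypothesis on the links is also stronger than the one in~\cite{KM22}, and we do not claim that the factorial can be removed under their hypothesis alone. We do not know the optimal constant in theorem~\ref{thm:expansion}.
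\end{remark*}

\subsection{Relation to earlier work}
Untwisted rainbow cochains are the examples of Gromov~\cite{Gro10} and of Meshulam and Wallach~\cite{MW09} for the complete complex. The number $\omega_{k+1}$ is also the upper bound of Bukh, Matou\v sek and Nivasch~\cite{BMN10} in the point selection problem, which we do not treat here. The min-max point of view on cocycles is Gromov's. Lagrangians go back to Motzkin and Straus~\cite{MS65}. Controlling topology through the index of critical points follows Andreotti and Frankel~\cite{AF59}, and reading the Hessian of $\log P$ as a covariance is familiar from log-concave polynomials~\cite{ALOV19}.

Our block complexes are colored versions of the faces complexes used in agreement testing. Their expansion in degree one is called swap coboundary expansion~\cite{BM24,DD24,BLM24,DDL24,DOV26}. From these works we take the idea of fixing one block in order to break a link into small factors. We need all degrees up to $k-1$, with a constant that does not depend on the size of the blocks. We obtain it from Bj\"orner's shelling of buildings~\cite{Bjo84}, the method of random cones~\cite{Gro10,LMM16} and a theorem of~\cite{DD23}. Our dense faces descend from the fat faces of~\cite{KKL16,EK16}, and inequality~\eqref{eq:balance} is the one by which~\cite{KM22} prove double balance.

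\subsection{Organization}
Section 2 fixes notation and collects the results we quote. Section 3 proves theorem~\ref{intro:vanishing} and section 4 proves theorem~\ref{intro:ltg}. Section 5 constructs blocks in building quotients and deduces theorems~\ref{thm:main} and~\ref{thm:expansion}. Section 6 proves theorem~\ref{thm:tight}.

\section{Preliminaries}

\subsection{Simplicial complexes}
We write $X(j)$ for the set of faces with $j+1$ vertices, including $X(-1)=\{\emptyset\}$. A pure $d$-dimensional complex is \emph{partite} if its vertices have $d+1$ colors and every top face has one vertex of each color. Such a complex comes with a distribution of full support on its top faces, which is uniform unless stated otherwise. The letter $D$ denotes a random top face, and $D_I$ is its face with color set $I$. A random $j$-face is a uniform $(j+1)$-subset of $D$.

Fix an abelian group $A$. A $j$-cochain is an alternating $A$-valued function on ordered $j$-faces, and
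$$\delta f(v_0,\dots,v_{j+1})=\sum_i(-1)^if(v_0,\dots,\widehat{v_i},\dots,v_{j+1}).$$
The cochains, cocycles and coboundaries are denoted by $C^j$, $Z^j$ and $B^j$. The weight $\norm B$ of a set $B$ of $j$-faces is its probability. The weight $\norm f$ of a cochain is the weight of its support, and $\dist(f,g)=\norm{f-g}$.

The link $X_S$ of a face $S$ consists of the faces $\rho$ disjoint from $S$ with $S\cup\rho\in X$. Its distribution is obtained by conditioning on $D\supseteq S$. The localization of $f$ to this link is $f_S(\rho)=f(S,\rho)$. If $S$ is a random face of a fixed size, then $\E\norm{f_S}=\norm f$.

We will use the Stirling bounds $\sqrt{2\pi m}\,e^{-m}\le\omega_m\le e\sqrt m\,e^{-m}$ for $m\ge1$.

\subsection{Coboundary and spectral expansion}
A complex is a \emph{$\beta$-coboundary expander in degree $j$} if $\norm{\delta f}\ge\beta\dist(f,B^j)$ for all $f\in C^j$. It is a \emph{$\lambda$-one-sided local spectral expander} if, in every link of dimension at least one, including the complex itself, the random walk on the underlying weighted graph has second eigenvalue at most $\lambda$.

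\begin{theorem}[{\cite[Theorem 1.2]{DD23}}]\label{thm:DD}
Let $j\ge1$, and let $Y$ be a $\lambda$-one-sided local spectral expander of dimension at least $j+2$. Suppose that the link of every non-empty face is a $\beta$-coboundary expander over $A$ in all degrees below its dimension. Then every $f\in C^j(Y;A)$ satisfies
$$\norm{\delta f}\ge\Big(\frac{\beta^{j+1}}{4(j+2)!}-e\lambda\Big)\dist(f,Z^j).$$
\end{theorem}

In degree $0$, such a complex is a $(1-\lambda)$-coboundary expander. Indeed, if the level sets of $f$ have weights $p_a$, then $\norm{\delta f}\ge(1-\lambda)(1-\sum_ap_a^2)\ge(1-\lambda)(1-\max_ap_a)$.

\subsection{Correlations between colors}
The \emph{correlation} of two random variables is the least $\lambda\ge0$ such that $\Cov(f,g)\le\lambda\sqrt{\Var f\Var g}$ for all real functions $f$ of the first and $g$ of the second. A set $C$ of colors is \emph{$\lambda$-independent} if for all distinct $c,c'\in C$ and every face $S$, possibly empty, $D_c$ and $D_{c'}$ have correlation at most $\lambda$ given $D\supseteq S$. The next lemma is a form of a bound from~\cite{DD19}.

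\begin{lemma}\label{lem:cor}
Let $C$ be $\lambda$-independent and let $I,I'\subseteq C$ be disjoint. Then $D_I$ and $D_{I'}$ have correlation at most $|I||I'|\lambda$ given $D\supseteq S$, for every face $S$.
\end{lemma}
\begin{proof}
We use induction on $|I|+|I'|$. By symmetry we may assume $|I|\ge2$. For $c\in I$,
$$\Cov(f,g)=\E\Cov(f,g\mid D_c)+\Cov(\E[f\mid D_c],g).$$
By induction and Cauchy--Schwarz, the two terms are at most $(|I|-1)|I'|\lambda$ and $|I'|\lambda$ times $\sqrt{\Var f\Var g}$.
\end{proof}

If the set of all colors of a partite complex is $\lambda$-independent, then the complex is a $\lambda$-one-sided local spectral expander. To see this, take a function of mean zero on the vertices of a link, with mean $m_c$ on color $c$. In the quadratic form of the walk, the means contribute a positive multiple of $\sum_{c\ne c'}m_cm_{c'}\le0$, and the covariances contribute at most $\lambda$ times the squared norm.

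\subsection{Buildings}\label{sec:buildings}
Let $F$ be a non-archimedean local field with residue field $\F_q$. The Bruhat--Tits building $\mathcal B$ of $\mathrm{PGL}_{d+1}(F)$ is a contractible $d$-dimensional partite complex with colors $\Z/(d+1)$.

\begin{definition}[Building quotients]\label{def:quotient}
A \emph{building quotient} is a finite complex $X=\Gamma\backslash\mathcal B$, where $\Gamma\le\mathrm{PGL}_{d+1}(F)$ preserves colors and every non-identity element of $\Gamma$ moves every vertex to distance at least $3$.
\end{definition}

We use the following standard facts; see~\cite{AB08}. Any two top faces of $X$ are joined by a sequence of top faces in which consecutive ones differ in one vertex. The colors of a non-empty face $S$ cut the cycle $\Z/(d+1)$ into arcs, and $X_S$ is a join with one factor for each arc. The factor of an arc of length $N$ is the complex of flags of proper non-zero subspaces of $\F_q^N$, where the $a$-th color inside the arc consists of the subspaces of dimension $a$. The product of the groups $\mathrm{GL}_N(\F_q)$ is transitive on the top faces of $X_S$.

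In a random complete flag of $\F_q^N$, the subspaces of dimensions $a<b$ have squared correlation
\begin{equation}\label{eq:grassmann}
q^{b-a}\,\frac{(q^a-1)(q^{N-b}-1)}{(q^b-1)(q^{N-a}-1)}\le q^{-(b-a)} .
\end{equation}
This is the second eigenvalue of the inclusion walk between the two Grassmannians~\cite{Del76}.

Fix a top face $C_0$ of $X_S$. Every top face $C$ of $X_S$ has a Weyl distance $w(C)$ from $C_0$, which consists of one permutation $(w_1,\dots,w_N)$ for each factor. We identify the $a$-th color of a factor with the cut between positions $a$ and $a+1$, and call it a \emph{descent} if $w_a>w_{a+1}$. Let $\rho\subseteq C$ be a face with color set $I$. Among the top faces containing $\rho$ there is a unique one closest to $C_0$, denoted $\proj\rho$. Its Weyl distance is obtained from $w(C)$ by sorting increasingly between the cuts in $I$. In particular, $\proj\rho=C$ if and only if all descents of $w(C)$ lie in $I$.

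\section{Vanishing below the rainbow level}
Let $X$ be a finite simplicial complex with vertex set $V$, and view $|X|$ as a subset of $\R^V$. For $B\subseteq X(k)$ define
$$P_B(\mu)=(k+1)!\sum_{\sigma\in B}\ \prod_{v\in\sigma}\mu_v .$$
Let $X\setminus B$ be the subcomplex of faces that contain no member of $B$. We now restate theorem~\ref{intro:vanishing} in a stronger, homotopical form.

\begin{theorem}[Vanishing below the rainbow level]\label{thm:vanishing}
Let $k\ge1$ and $B\subseteq X(k)$. Let $K$ be a finite complex of dimension at most $k$, and let $\Phi:|K|\to|X|$ map each simplex affinely into a face of $X$. Suppose that $P_B\circ\Phi<\omega_{k+1}$ everywhere. Then there is a homotopy $\Phi_s$ from $\Phi$ to a map into $|X\setminus B|$ such that the support of $\Phi_s(x)$ is contained in the support of $\Phi(x)$, for all $s$ and $x$.
\end{theorem}

Write $P=P_B$. We begin with the index bound.

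\begin{lemma}\label{lem:index}
Let $\mu$ be a point with $P(\mu)>0$ in an open face with $m\ge k+2$ vertices. Then the Hessian of $\log P$ at $\mu$ is negative semidefinite on some $(k+1)$-dimensional subspace of the tangent space of that face.
\end{lemma}
\begin{proof}
Choose a random $\sigma\in B$ with probability proportional to $\prod_{v\in\sigma}\mu_v$, and let $r_v=\Pr[v\in\sigma]$. Then $\sum_vr_v=k+1$. Since $P$ is affine in each variable, for $h\in\R^m$ we have
\begin{equation}\label{eq:hessian}
\frac{d^2}{ds^2}\Big|_{s=0}\log P\big((\mu_v(1+sh_v))_v\big)=\Var\Big(\sum_{v\in\sigma}h_v\Big)-\sum_vr_vh_v^2 .
\end{equation}
Coordinates with $r_v=0$ do not appear here. On the other coordinates consider the positive semidefinite matrix
$$M_{uv}=\frac{\Cov(1_{u\in\sigma},1_{v\in\sigma})}{\sqrt{r_ur_v}} .$$
The positive index $p$ of the form~\eqref{eq:hessian} is the number of eigenvalues of $M$ that exceed $1$. The trace of $M$ is $\sum_{v:r_v>0}(1-r_v)\le m-k-1$. So either $p=0$ or $p<m-k-1$, and in both cases $p\le m-k-2$. The tangent space has dimension $m-1$, so it contains a subspace of dimension $m-1-p\ge k+1$ on which the form is non-positive.
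\end{proof}

\begin{proof}[Proof of theorem~\ref{thm:vanishing}]
\emph{Perturbation.} By compactness there is $\eta>0$ with $(1+\eta)P\circ\Phi<c$, where $c=\omega_{k+1}/(1+\eta)$. Put
$$G(\mu)=P(\mu)\exp\big(\langle a,\mu\rangle-t\langle\mu,\mu\rangle\big),$$
where $t>0$ and $a\in\R^V$ are so small that the exponential factor lies in $[(1+\eta)^{-1},1+\eta]$ on $|X|$. Then $G\circ\Phi<c$.

Call $\mu$ \emph{critical} if $G(\mu)>0$ and $\mu$ is a critical point of $G$ restricted to the open face containing $\mu$. By Sard's theorem we may choose $a$ so that all critical points are non-degenerate in their faces. They then form a discrete semialgebraic subset of each open face, so there are finitely many of them.

A critical point in a face of dimension at most $k$ must lie in a member of $B$. There $\log G$ is strictly concave, so the point is the maximum of $G$ on that face and has value at least $c$. Hence every critical point with value below $c$ lies in a face of dimension larger than $k$. By lemma~\ref{lem:index} and the term $-t\langle\mu,\mu\rangle$, the Hessian of $G$ along that face has at least $k+1$ negative eigenvalues at such a point.

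\emph{The flow.} Let $\varphi_s$ be the flow of the replicator equation
$$\dot\mu_v=-\mu_v\Big(\partial_vG-\sum_u\mu_u\partial_uG\Big).$$
This is a smooth vector field, tangent to the affine hull of every face, and its flow preserves every open face. On each open face it is the negative gradient of $G$ for the metric $\sum_vd\mu_v^2/\mu_v$. Along the flow, $\dot G=-\Var_{v\sim\mu}(\partial_vG)\le0$, with equality only at points that are critical for $G$ in their open face. The limit set of an orbit is connected, and $\dot G$ vanishes on it. So along every orbit, either $G\to0$ or the orbit converges to a critical point.

Let $p$ be a critical point with $G(p)<c$, and let $\Delta$ be an open face whose closure contains $p$. Consider the vector field on the affine hull of $\Delta$. Its linearization at $p$ has at least $k+1$ positive eigenvalues, because this already holds on the invariant subspace tangent to the face of $p$. By the center-stable manifold theorem~\cite[Theorem III.7]{Shu87}, all points whose forward orbits stay near $p$ lie in a $C^1$ submanifold $N$ of codimension at least $k+1$. Thus the points of $\Delta$ that converge to $p$ lie in $\bigcup_{j\ge0}\varphi_{-j}(N\cap\Delta)$. Let $W_\Delta$ be the union of these sets over all such $p$. It is a countable union of $C^1$ submanifolds of $\Delta$ of codimension at least $k+1$.

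\emph{General position.} For $y\in\R^V$, let $y\cdot\mu$ be the distribution proportional to $(e^{y_v}\mu_v)_v$. Each open simplex $\zeta$ of $K$ is mapped by $\Phi$ into a single open face $\Delta$. The map $(y,x)\mapsto y\cdot\Phi(x)$ from $\R^V\times\zeta$ to $\Delta$ is a submersion. The preimage of $W_\Delta$ is therefore a countable union of $C^1$ manifolds of dimension at most $|V|+k-(k+1)<|V|$, and its projection to $\R^V$ has measure zero. So we can choose $y$ close to $0$ such that $y\cdot\Phi$ misses every $W_\Delta$ and $G(y\cdot\Phi)<c$.

\emph{Conclusion.} For every $x\in|K|$, the function $G(\varphi_s(y\cdot\Phi(x)))$ now decreases to $0$ as $s\to\infty$. By Dini's theorem the convergence is uniform. For large $s$, every $\mu$ in the image of $\varphi_s(y\cdot\Phi)$ thus has $P(\mu)<(2|V|)^{-k-1}$. For such $\mu$, the non-empty set $\{v:\mu_v>1/(2|V|)\}$ contains no member of $B$. Move $\mu$ along a straight line to the distribution proportional to $\max(\mu_v-1/(2|V|),0)$, which lies in $|X\setminus B|$. None of the three deformations (scaling by $y$, the flow, and this truncation) enlarges supports.
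\end{proof}

\section{A local-to-global theorem with a sharp constant}
In this section $X$ is any finite partite complex. We fix $k\ge1$ and an abelian group $A$, and write $T=k+2$ and $\omega=\omega_{k+1}\le1/2$.

A \emph{pattern} is a sequence $\cJ=(J_1,\dots,J_T)$ of disjoint non-empty sets of colors. A \emph{block} of type $i$ is a face with color set $J_i$. For $\tau\in X$, the \emph{block complex} $Y_\tau$ is the $T$-partite complex whose vertices are blocks and whose random top face is $(D_{J_1},\dots,D_{J_T})$, with $D$ conditioned to contain $\tau$. If $\tau'\subseteq\tau$ then $Y_\tau\subseteq Y_{\tau'}$.

For a set $B$ of faces of size $m$, a top face $D$ and $\bi\in[T]^m$, define
$$\dens_\bi(B,D)=\Pr\big[\{v_1,\dots,v_m\}\in B\big],$$
where the $v_l$ are independent and $v_l$ is uniform in the block $D_{J_{i_l}}$. For a cochain $f$, we write $\dens_\bi(f,D)$ for the density of its support.

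\begin{definition}[Block structures]
A \emph{block structure} is a probability distribution on patterns.
\begin{itemize}
\item It is \emph{$\beta$-expanding} if for every pattern in its support and every face $\tau$ with $1\le|\tau|\le k$, the complex $Y_\tau$ is a $\beta$-coboundary expander over $A$ in degrees $0,\dots,k-1$.
\item It is an \emph{$(\varepsilon,\gamma)$-sampler} if for every face $S$ with $0\le|S|\le k$, every set $B$ of faces of $X_S$ of size $m=k+1-|S|$ and every $\bi\in[T]^m$,
$$\Pr_{\cJ,\ D\supseteq S}\big[\dens_\bi(B,D)>(1+\varepsilon)\norm B+\varepsilon\big]\le\gamma\norm B .$$
Here $\cJ$ and $D$ are independent, and $\norm B$ is the weight in $X_S$.
\end{itemize}
\end{definition}

The formal version of theorem~\ref{intro:ltg} is the following.

\begin{theorem}[Local-to-global]\label{thm:ltg}
Let $0<\varepsilon\le\omega/6$, $0<\beta\le1$ and $\gamma\le\beta^k(2k+4)^{-2k-3}$. Suppose that $X$ has a block structure which is $\beta$-expanding and an $(\varepsilon,\gamma)$-sampler. Then every $z\in Z^k(X;A)$ with $\norm z\le\omega-3\varepsilon$ equals $\delta g$ for some $g$ with $\norm g\le4^{k+2}\norm z$.
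\end{theorem}

It suffices to halve the weight of $z$.

\begin{proposition}\label{prop:halving}
Under the same assumptions, there is $g\in C^{k-1}(X;A)$ with
$$\norm{z-\delta g}\le\tfrac12\norm z\qquad\text{and}\qquad\norm g\le6\cdot4^k\norm z .$$
\end{proposition}

The proof has two parts. We first extend $z$ to a complex that contains both $X$ and the blocks, in such a way that the extension is very sparse except above a few dense faces of $X$. We then carry this sparsity back to $X$ through the links.

\subsection{Part I - Extend the cocycle to the blocks}
Fix $z$, and let $P$ be the Lagrangian of its support. Call a face $\tau\in X$ with $|\tau|\le k$ \emph{dense} if
$$\sum_{S\subseteq\tau}\omega_{|S|}\norm{z_S}>\omega-3\varepsilon .$$
The empty face is not dense, and a subface of a non-dense face is not dense.

\begin{lemma}\label{lem:dense}
The dense $(k-1)$-faces have weight at most $6\cdot4^k\norm z$.
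\end{lemma}
\begin{proof}
For a random $(k-1)$-face $\tau$, the sum in the definition has expectation
$$\norm z\sum_{j=0}^k\binom kj\omega_j\le e\sqrt{k+1}\,(1+1/e)^k\norm z .$$
The threshold is at least $\omega/2\ge\frac12\sqrt{2\pi(k+1)}\,e^{-k-1}$. Markov's inequality gives the bound $(2e^2/\sqrt{2\pi})(e+1)^k\norm z\le6\cdot4^k\norm z$.
\end{proof}

Given a pattern, let $Z$ be the complex whose vertex set is the disjoint union of the vertices of $X$ and the blocks, and whose faces are the pairs $\tau\sqcup\rho$ with $\tau\in X$ and $\rho\in Y_\tau$. It contains $X$ as a subcomplex. Let $\Phi:|Z|\to|X|$ be the map that is affine on simplices, is the identity on $X$, and sends each block to its barycenter. Call a face of $Z$ \emph{light} if $P\circ\Phi<\omega$ on the whole closed simplex.

\begin{lemma}\label{lem:extension}
There is a $k$-cocycle $\hat z$ on $Z$ that equals $z$ on $X$ and vanishes on every light $k$-face.
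\end{lemma}
\begin{proof}
Let $B$ be the support of $z$, let $K\subseteq Z$ be the subcomplex of light faces of dimension at most $k$, and let $L$ be the $(k-1)$-skeleton of $X$. Then $L\subseteq K$ and $L\subseteq X\setminus B$. The cocycle $z$ defines a class in $H^k(X,X\setminus B;A)$.

Let $\psi:Z\to X$ be a simplicial map that is the identity on $X$ and sends each block to one of its vertices. The straight-line homotopy from $\psi$ to $\Phi$ is fixed on $X$. By theorem~\ref{thm:vanishing}, $\Phi|_K$ is homotopic to a map into $X\setminus B$, and this homotopy keeps $L$ inside $L$. So $\psi$, as a map of pairs $(K,L)\to(X,X\setminus B)$, is homotopic to a map with image in $X\setminus B$. Therefore $\psi^*z$ is zero in $H^k(K,L;A)$.

This means that $\psi^*z=\delta u$ on $K$, for some $(k-1)$-cochain $u$ that vanishes on $L$. Extend $u$ by zero to $Z$, and take $\hat z=\psi^*z-\delta u$.
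\end{proof}

For a cochain $f$ on $Z$ and $\tau\in X$, let $f^{[\tau]}$ be the cochain $\rho\mapsto f(\tau,\rho)$ on $Y_\tau$. Its weight is measured in $Y_\tau$. For $0\le j\le k$, and a random face $\tau$ of size $j$, put
$$b_j=\E_\tau\Big[1_{\tau\text{ is not dense}}\,\big\|\hat z^{[\tau]}\big\|\Big].$$

\begin{lemma}\label{lem:light}
For some pattern in the support of the block structure,
$$\sum_{j=0}^kb_j\le(k+1)2^kT^{k+1}\gamma\norm z .$$
\end{lemma}
\begin{proof}
Let $\tau$ be non-dense and let $D\supseteq\tau$. Suppose that
\begin{equation}\label{eq:typical}
\dens_\bi(z_S,D)\le(1+\varepsilon)\norm{z_S}+\varepsilon\qquad\text{for all }S\subseteq\tau\text{ and }\bi\in[T]^{k+1-|S|}.
\end{equation}
We claim that $\tau\sqcup\rho$ is light for every set $\rho$ of blocks of $D$.

A point $\mu$ in the image of this face is a mixture of point masses on $\tau$ and uniform distributions on blocks of $D$. Draw $k+1$ samples from $\mu$, each by first choosing a component of the mixture. For $S\subseteq\tau$, let $c_S$ be the probability that the samples taken from point masses are exactly the elements of $S$, each occurring once. Then $\sum_Sc_S\le1$. Also $c_S\le\omega_{|S|}$, by the inequality between arithmetic and geometric means.

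The samples can form a $k$-face only if one of these events occurs. Given the event for $S$, the probability that they form a face in the support of $z$ is an average of numbers $\dens_\bi(z_S,D)$. Hence
$$P(\mu)\le\sum_{S\subseteq\tau}c_S\big((1+\varepsilon)\norm{z_S}+\varepsilon\big)\le(1+\varepsilon)(\omega-3\varepsilon)+\varepsilon<\omega ,$$
which proves the claim.

By lemma~\ref{lem:extension}, $b_j$ is at most the probability that~\eqref{eq:typical} fails for a random $D$ and a random $j$-subset $\tau\subseteq D$. Now let the pattern be random too. A random subset $S$ of $\tau$ of a given size is a random face of $X$, and given $S$ the face $D$ is a random top face containing it. The sampler property, the identity $\E\norm{z_S}=\norm z$ and a union bound give $\E_\cJ b_j\le2^kT^{k+1}\gamma\norm z$. Sum over $j$.
\end{proof}

\subsection{Part II - Correct the extension inside the links}

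\begin{lemma}\label{lem:correct}
For every pattern in the support of the block structure there is $g\in C^{k-1}(X;A)$, supported on dense faces, such that
$$\norm{z-\delta g}\le\frac{(k+1)!}{\beta^k}\sum_{j=0}^kb_j .$$
\end{lemma}
\begin{proof}
For a cochain $f$ on $Z$, write $\norm f_j=\E_{|\tau|=j}\|f^{[\tau]}\|$. For $\tau=(v_0,\dots,v_{j-1})$ we have, as cochains on $Y_\tau$,
\begin{equation}\label{eq:leibniz}
(\delta f)^{[\tau]}=\sum_{i=0}^{j-1}(-1)^if^{[\tau\setminus v_i]}\big|_{Y_\tau}+(-1)^j\delta\big(f^{[\tau]}\big).
\end{equation}
Choose a random $\tau$ of size $j$, a random top face of $Y_\tau$ and a random $v\in\tau$. Then $\tau\setminus v$ is a random face of size $j-1$, and the chosen top face is a random top face of $Y_{\tau\setminus v}$. So if $f$ is a cocycle, then~\eqref{eq:leibniz} gives
\begin{equation}\label{eq:balance}
\E_{|\tau|=j}\big\|\delta\big(f^{[\tau]}\big)\big\|\le j\norm f_{j-1}.
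\end{equation}

Start with $f=\hat z$, and perform the following step for $j=1,\dots,k$. If $|\tau|=j$, then $f^{[\tau]}$ has degree $k-j\in\{0,\dots,k-1\}$. For each dense $\tau$ of size $j$, use the expansion of $Y_\tau$ to choose $u^{[\tau]}$ with
$$\big\|f^{[\tau]}-(-1)^j\delta\big(u^{[\tau]}\big)\big\|\le\beta^{-1}\big\|\delta\big(f^{[\tau]}\big)\big\| .$$
Put $u^{[\tau]}=0$ for all other faces $\tau$. This defines a $(k-1)$-cochain $u$ on $Z$. Replace $f$ by $f-\delta u$.

By~\eqref{eq:leibniz}, step $j$ changes $f^{[\tau]}$ only if $\tau$ contains a dense face of size $j$. In particular, $f^{[\tau]}=\hat z^{[\tau]}$ for all non-dense $\tau$ throughout the process. Let $e_j$ be the value of $\norm f_j$ after step $j$, and let $e_0=\norm{\hat z}_0=b_0$. Then~\eqref{eq:balance} gives
$$e_j\le\frac j\beta\,e_{j-1}+b_j,\qquad\text{and so}\qquad e_k\le\frac{k!}{\beta^k}\sum_{j=0}^kb_j .$$

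Only step $k$ changes $f$ on $X$. After it, $f|_X=z-\delta g$, where $g$ is the restriction to $X$ of the last cochain $u$. This $g$ is supported on dense faces. For $|\tau|=k+1$, the cochain $f^{[\tau]}$ has degree $-1$, so it has the same weight as its coboundary. One more application of~\eqref{eq:balance} yields $\norm{z-\delta g}=\norm f_{k+1}\le(k+1)e_k$.
\end{proof}

\subsection{Proof of theorem~\ref{thm:ltg}}

\begin{proof}[Proof of proposition~\ref{prop:halving}]
Apply lemma~\ref{lem:correct} to the pattern given by lemma~\ref{lem:light}. Lemma~\ref{lem:dense} bounds $\norm g$, and the assumption on $\gamma$ gives
$$\norm{z-\delta g}\le\beta^{-k}(k+1)!\,(k+1)\,2^k(k+2)^{k+1}\gamma\norm z\le\tfrac12\norm z .\qedhere$$
\end{proof}

\begin{proof}[Proof of theorem~\ref{thm:ltg}]
Apply proposition~\ref{prop:halving} repeatedly. Since $X$ is finite, the cocycle becomes zero after finitely many steps. The sum of the corrections has weight at most $12\cdot4^k\norm z\le4^{k+2}\norm z$.
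\end{proof}

\section{Building quotients have good blocks}
We keep the notation $T=k+2$. The point of the next proposition is that $\beta$ is chosen before $\gamma$.

\begin{proposition}\label{prop:blocks}
For every $k\ge1$ and $0<\varepsilon<1$ there is $0<\beta\le1$ such that for every $\gamma>0$ there is $d_0$ with the following property. Every building quotient of dimension $d\ge d_0$ has a block structure which is an $(\varepsilon,\gamma)$-sampler and is $\beta$-expanding over every abelian group.
\end{proposition}

\paragraph{The block structure.}
Choose $0<\vartheta<1/4$ with $(1+2\vartheta)^{k+1}\le1+\varepsilon$. Next choose a large integer $n>k$, depending on $k$, $\varepsilon$ and $\gamma$. Finally let $d$ be large in terms of all of these. Put
$$L=\Big\lfloor\frac{d+1}{nT}\Big\rfloor,\qquad g=\lceil\vartheta L\rceil,\qquad\lambda=2\cdot2^{-g/2}.$$
Note that $\lambda\to0$ as $d\to\infty$.

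Split the cycle of colors into $nT$ consecutive intervals, each with $L$ or $L+1$ colors. In each interval, discard the first $g$ colors and choose one of the others uniformly. Group the intervals into $n$ \emph{windows} of $T$ consecutive intervals. In each window, assign the $T$ chosen colors to $J_1,\dots,J_T$ by a uniform bijection. All these choices are independent. Thus $|J_i|=n$, and the following hold.
\begin{enumerate}
\item[(a)] Any two chosen colors are at cyclic distance more than $g$.
\item[(b)] Consecutive colors of one set $J_i$ are at distance at most $2T(L+1)$.
\item[(c)] A given color belongs to $J_i$ with probability at most $1/(T(L-g))\le(1+2\vartheta)n/(d+1)$.
\end{enumerate}

\subsection{Part I - Blocks are samplers}

\begin{lemma}\label{lem:independent}
The set of chosen colors is $\lambda$-independent.
\end{lemma}
\begin{proof}
Condition on a non-empty face. Two chosen colors are then independent, unless they lie inside the same arc. In that case (a) and~\eqref{eq:grassmann} bound their correlation by $\lambda/2$.

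For the empty face we trickle down, as in~\cite{Opp18}. Let $M$ be the largest correlation between two chosen colors $c,c'$. Two top faces that differ in one vertex agree on $c$ or on $c'$. So a function of $D_c$ that is also a function of $D_{c'}$ is constant, and hence $M<1$. Let $f(D_c)$ and $f'(D_{c'})$ attain $M$, with mean $0$ and variance $1$. Take a third chosen color $c''$, and let $x,x'\le M$ be the $L^2$ norms of $\E[f\mid D_{c''}]$ and $\E[f'\mid D_{c''}]$. Then
$$M\le xx'+\tfrac\lambda2\sqrt{(1-x^2)(1-x'^2)}\le xx'+\tfrac\lambda2(1-xx')\le M^2+\tfrac\lambda2(1-M^2).$$
Subtracting $M^2$ and dividing by $1-M$ gives $M\le\frac\lambda2(1+M)\le\lambda$.
\end{proof}

\begin{lemma}\label{lem:sampler}
If $n\ge2(k+1)^2/\varepsilon$, then the block structure is an $(\varepsilon,\gamma')$-sampler with
$$\gamma'=8(k+1)^2(1/n+\lambda)/\varepsilon^2 .$$
\end{lemma}
\begin{proof}
Fix $S$, $B$ and $\bi\in[T]^m$ as in the definition. For a sequence $\bw\in[n]^m$ of distinct windows, take for each $l$ the vertex of $D$ whose color is the element of $J_{i_l}$ in window $w_l$. Let $I_\bw$ indicate that these vertices form a member of $B$, and let $U=n^{-m}\sum_\bw I_\bw$. Sequences with a repeated window form a fraction at most $m^2/n\le\varepsilon/2$ of $[n]^m$. So $\dens_\bi(B,D)\le U+\varepsilon/2$.

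The weight $\norm B$ is the average of $\Pr[D_{\{c_1,\dots,c_m\}}\in B]$ over the sequences of distinct colors that do not occur in $S$. There are at most $(d+1)^m$ such sequences. By (c) and the independence of the windows,
$$\E U\le(1+2\vartheta)^m\norm B\le(1+\varepsilon)\norm B .$$

We now bound the variance of $U$. The pairs $\bw,\bw'$ that share a window contribute at most $(m^2/n)\E U$, because $\Cov(I_\bw,I_{\bw'})\le\E I_\bw$. If $\bw$ and $\bw'$ share no window, then $p=\E[I_\bw\mid\cJ]$ and $p'=\E[I_{\bw'}\mid\cJ]$ are independent. Lemmas~\ref{lem:cor} and~\ref{lem:independent} give
$$\E[I_\bw I_{\bw'}\mid\cJ]\le pp'+m^2\lambda(p+p')/2 .$$
So these pairs contribute at most $m^2\lambda\E U$. Altogether $\Var U\le2m^2(1/n+\lambda)\norm B$. Apply Chebyshev's inequality with deviation $\varepsilon/2$.
\end{proof}

\subsection{Part II - Blocks are coboundary expanders}
Let $\Delta$ be the link of a non-empty face of $X$, and let $J_1,\dots,J_t$ be disjoint non-empty sets of its colors, with $t\ge2$. Let $Y$ be the $t$-partite complex whose top faces are $(C_{J_1},\dots,C_{J_t})$, for top faces $C$ of $\Delta$. A face of $Y$ of \emph{type} $U\subseteq[t]$ is the same thing as a face of $\Delta$ with color set $J_U=\bigcup_{i\in U}J_i$.

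Let $\pi_U$ be the operation on Weyl distances that sorts between the cuts in $J_U$. Call a sequence of such operations \emph{strict} if, for some starting point, every operation changes the current element. Each change reduces the number of inversions, so strict sequences have a finite maximal length $\ell$.

\begin{lemma}\label{lem:cones}
$Y$ is a $2^{-t}t^{-\ell}$-coboundary expander in degrees $0,\dots,t-2$, over every abelian group. In particular $Z^j(Y)=B^j(Y)$ in these degrees.
\end{lemma}
\begin{proof}
Fix a top face $C_0$ of $\Delta$, and orient the faces of $Y$ by the order of the types. Let $\rho$ be a face of $Y$ of type $U$, possibly empty, and let $C=\proj\rho$. Let $R(C)$ be the set of $i$ such that $J_i$ contains a descent of $w(C)$. All descents lie in $J_U$. So the faces of $Y$ with projection $C$ are exactly the faces of $C$ whose type contains $R(C)$.

If $R(C)\ne[t]$, let $i(C)$ be the least element of $[t]\setminus R(C)$. Call $\rho$ \emph{lower} if $i(C)\notin U$ and \emph{upper} if $i(C)\in U$. Every face of dimension at most $t-2$ is lower or upper. For lower $\rho$, let $\rho^+$ be the face of $C$ of type $U\cup\{i(C)\}$. This is a bijection from lower faces to upper faces. Write $\partial\rho^+=\epsilon\rho+r$ with $\epsilon=\pm1$. Each of the at most $t-1$ faces in $r$ is either upper, or has a projection with Weyl distance $\pi_{U'}w(C)\ne w(C)$, where $U'$ is its type.

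We can therefore define a linear map $H$ on integral chains recursively, by
$$H\rho=\epsilon(\rho^+-Hr)\quad\text{for lower }\rho,\qquad\qquad H\rho=0\quad\text{otherwise}.$$
The recursion has depth at most $\ell$, so $H\rho$ is supported on at most $t^\ell$ faces.

The operator $N=\mathrm{id}-\partial H-H\partial$ commutes with $\partial$. It kills the upper faces, because $H\partial\rho^+=\rho^+$ and $H\rho^+=0$. Then $0=\partial N\rho^+=\epsilon N\rho+Nr$. By induction on the number of inversions, $N$ kills the lower faces too. Thus $\partial H+H\partial=\mathrm{id}$ in degrees at most $t-2$.

For $f\in C^j(Y)$ with $0\le j\le t-2$, this gives $f-\delta(f\circ H)=(\delta f)\circ H$. Hence
$$\dist(f,B^j)\le\E_{\rho\in Y(j)}\#\{\zeta\text{ in the support of }H\rho:\ \delta f(\zeta)\ne0\}.$$
Average over a uniform $C_0$. The construction commutes with color-preserving automorphisms of $\Delta$, and these are transitive on the faces of each type. So the probability that $\zeta$ lies in the support of $H\rho$ depends only on the type of $\zeta$. The average is therefore at most $t^\ell$ times the sum, over types, of the density of $\delta f$ in that type. This is at most $t^\ell\binom t{j+2}\norm{\delta f}$.
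\end{proof}

In general $\ell$ grows with the dimension of $\Delta$. Once a block is fixed, it is bounded.

\begin{lemma}\label{lem:sorting}
Suppose that $t\le T$, that every arc of $\Delta$ has length at most $2T(L+1)$, and that any two colors of $J_1\cup\dots\cup J_t$ are at distance more than $g$. Then $\ell\le(2R)^{2^T}$, where $R=\lceil12T/\vartheta\rceil+1$.
\end{lemma}
\begin{proof}
Let $\mathcal U$ be a non-empty family of types. A \emph{round} is a sequence of operations $\pi_U$, $U\in\mathcal U$, in which each of them occurs. We claim that after $R$ rounds no $\pi_U$ with $U\in\mathcal U$ has any effect.

The ends of the factors and the cuts common to all $J_U$, $U\in\mathcal U$, divide the positions into segments on which the operations act separately. It suffices to show that each segment becomes sorted. Write the segment as $[0,N]$, so that $N\le2T(L+1)\le4Tg/\vartheta$. Let $c_1<\dots<c_s$ be the cuts of $J_1\cup\dots\cup J_t$ strictly inside it. Then $s\le N/g+1$, and each of these inner cuts is missing from some $J_U$.

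We argue as in the zero-one principle for sorting networks. Mark the $m$ largest entries of the segment, and let $h_c$ be the number of marked entries to the right of cut $c$. Thus $h_0=m$ and $h_N=0$, and no operation decreases any $h_c$. Let $c$ be an inner cut, and let $c^-<c<c^+$ be its neighbors in the list $0,c_1,\dots,c_s,N$. An operation that omits $c$ sorts an interval $[a,b]\supseteq[c^-,c^+]$, and so replaces $h_c$ by
$$\min(h_a,\ h_b+b-c)\ \ge\ \min(h_{c^-},\ h_{c^+}+c^+-c).$$
Hence after each round, $h_c$ is at least the value that the right-hand side had before the round.

Unroll this inequality over $R$ rounds. It bounds $h_c$ from below by a minimum over walks on the list of cuts. A walk starts at $c$ and stops at $0$, at $N$, or after $R$ steps. A step to the left is free, a step to the right costs its length, and stopping at $0$ costs $m$. A walk that reaches $0$ costs at least $m$. A walk that reaches $N$ costs at least $N-c$. Any other walk makes at least $(R-s)/2$ steps to the right between inner cuts, and costs at least $g(R-s)/2\ge N$. So $h_c\ge\min(m,N-c)$ after $R$ rounds.

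Taking $m=N-c$, we see that the $N-c$ largest entries lie to the right of $c$, for every inner cut $c$. Any single operation sorts the entries between consecutive cuts of the list. So the segment is sorted, and the claim follows.

Let $\ell(a)$ be the maximal length of a strict sequence that uses at most $a$ different operations, with $\ell(0)=0$. Cut a strict sequence with exactly $a$ different operations greedily into shortest possible rounds and a remainder. Each piece has length at most $\ell(a-1)+1$, and by the claim there are at most $R$ non-empty pieces. So $\ell(a)\le R(\ell(a-1)+1)$, which gives $\ell(a)+1\le(2R)^a$. There are at most $2^T$ operations.
\end{proof}

\begin{proof}[Proof of proposition~\ref{prop:blocks}]
Put
$$\beta_0=2^{-T}T^{-(2R)^{2^T}},\qquad\qquad\beta=\frac{\beta_0^k}{8(k+1)!}.$$
These depend only on $k$ and $\varepsilon$. By lemma~\ref{lem:sampler}, the block structure is an $(\varepsilon,\gamma)$-sampler if $n$, and then $d$, are large enough.

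Fix a pattern and a face $\tau$ with $1\le|\tau|\le k$. Delete the colors of $\tau$ from the sets $J_i$. They remain non-empty because $n>k$, and $Y_\tau$ is the complex that they define in $X_\tau$. By lemma~\ref{lem:cones}, $Z^j(Y_\tau)=B^j(Y_\tau)$ for $0\le j\le k$.

The link of a non-empty face $\rho$ of $Y_\tau$ is the complex defined by the remaining sets $J_i$ in the link of the union of $\tau$ and the blocks of $\rho$. This union contains a whole block, so by (b) all its arcs have length at most $2T(L+1)$. By (a) and lemmas~\ref{lem:cones} and~\ref{lem:sorting}, the link of $\rho$ is a $\beta_0$-coboundary expander in all degrees below its dimension.

By lemmas~\ref{lem:cor} and~\ref{lem:independent}, $Y_\tau$ is an $n^2\lambda$-one-sided local spectral expander. It has dimension $k+1$. Take $d$ so large that $en^2\lambda\le\beta$. Then theorem~\ref{thm:DD} gives $\norm{\delta f}\ge\beta\dist(f,Z^j)$ for $1\le j\le k-1$, and the observation following it handles $j=0$. Since $Z^j=B^j$, the block structure is $\beta$-expanding.
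\end{proof}

\subsection{Proof of theorems~\ref{thm:main} and~\ref{thm:expansion}}

\begin{proof}[Proof of theorem~\ref{thm:main}]
Apply proposition~\ref{prop:blocks} with $\varepsilon'=\min(\varepsilon/3,\omega_{k+1}/6)$ and $\gamma=\beta^k(2k+4)^{-2k-3}$. By theorem~\ref{thm:ltg}, every $k$-cocycle of weight at most $\omega_{k+1}-3\varepsilon'$ is a coboundary.
\end{proof}

\begin{proof}[Proof of theorem~\ref{thm:expansion}]
Apply proposition~\ref{prop:blocks} and theorem~\ref{thm:ltg} in degree $k+1$, with $\varepsilon=\omega_{k+2}/6$. If $\norm{\delta f}\le\omega_{k+2}/2$, then $\delta f=\delta g$ for some $g$ with $\norm g\le4^{k+3}\norm{\delta f}$, and $f-g\in Z^k$. Otherwise,
$$\dist(f,Z^k)\le1\le\frac2{\omega_{k+2}}\norm{\delta f}\le2e^{k+2}\norm{\delta f}\le4^{k+3}\norm{\delta f}.\qedhere$$
\end{proof}

\section{The bound is optimal}
In this section all cohomology has coefficients in $\F_2$, and $E_r=(\Z/2)^r$. Recall that $H^*(E_r)=\F_2[y_1,\dots,y_r]$, where the $y_l$ are the coordinate characters. We need quotients in which rainbow cocycles are non-trivial. They are provided by the next proposition.

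\begin{proposition}\label{prop:lattice}
Let $k,r\ge1$ and $d+1\ge3kr$, and let $p\equiv1\pmod4$ be prime. There are arbitrarily large building quotients $X=\Gamma\backslash\mathcal B$ of dimension $d$ over $\Q_p$, with homomorphisms $\phi:\Gamma\to E_r$, such that $\phi^*:H^k(E_r)\to H^k(\Gamma)=H^k(X)$ is injective.
\end{proposition}

We first find such a homomorphism on the fundamental group of a flat manifold, and then place this group inside a lattice. Let $\Pi$ be the group of affine maps of $\R^k$ of the form
$$x_j\mapsto(-1)^{n_{j-1}}x_j+n_j\quad(1\le j\le k),\qquad n\in\Z^k,\quad n_0=0 .$$
It acts freely, since the first non-zero $n_j$ gives a translation of coordinate $j$. The quotient is a real Bott manifold. Let $\xi_j\in H^1(\Pi)$ be the homomorphism $n_j\bmod2$, with $\xi_0=0$. The next lemma is a known fact about these manifolds; see~\cite{KaM09}.

\begin{lemma}\label{lem:bott}
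$\xi_k^k\ne0$ in $H^k(\Pi)$.
\end{lemma}
\begin{proof}
The function $n_j$ is an integral cocycle twisted by the sign $(-1)^{n_{j-1}}$. So the twisted Bockstein $\xi_j^2+\xi_{j-1}\xi_j$ vanishes, and therefore $\xi_k^k=\xi_1\cdots\xi_k$. The class $\xi_j$ is dual to the hypersurface $\{x_j\in\frac12+\Z\}$ in $\R^k/\Pi$. These $k$ hypersurfaces meet transversally in one point, because $\Pi$ is transitive on $(\frac12+\Z)^k$.
\end{proof}

Define $\phi:\Pi^r\to E_r$ by applying $\xi_k$ to each factor. By lemma~\ref{lem:bott} and the K\"unneth formula, $\phi^*$ is injective on $H^k(E_r)$.

\begin{proof}[Proof of proposition~\ref{prop:lattice}]
Write $p=\varpi\bar\varpi$ in $\Z[i]$, and let
$$\Lambda=\{h\in\mathrm{SL}_{d+1}(\Z[i,1/p]):h^*h=I\}.$$
The unitary group is compact over $\R$ and splits at $p$. Hence $\Lambda$ is a discrete cocompact subgroup of $\mathrm{SL}_{d+1}(\Q_p)$~\cite{PR94}, and it acts on $\mathcal B$ preserving colors. Call a non-identity element of $\Lambda$ \emph{short} if it moves some vertex to distance at most $2$. The action is proper and cocompact, so the short elements form finitely many conjugacy classes. Let $h_1,\dots,h_s$ represent them.

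Choose $a\ge2$ such that $h_l^2\equiv I\pmod{2^a}$ holds only when $h_l^2=I$. Let $u\ne1$ be a power of $\varpi/\bar\varpi$ with $u\equiv1\pmod{2^a}$. Then $u\bar u=1$, and $u$ has infinite order. Represent the infinite dihedral group by
$$(x\mapsto x+n)\ \mapsto\ \diag(u^n,u^{-n},1),\qquad\qquad(x\mapsto-x)\ \mapsto\ \begin{pmatrix}0&1&0\\1&0&0\\0&0&-1\end{pmatrix}.$$
The group $\Pi^r$ lies in a product of $kr$ infinite dihedral groups. Placing these matrices along the diagonal embeds $\Pi^r$ in $\Lambda$.

The closure $\overline{\Pi^r}$ in $\mathrm{GL}_{d+1}(\Z_2[i])$ is given by the same formulas with $n_j\in\Z_2$. We record two properties of its elements $h$. First, $h^2$ is diagonal with entries in $u^{\Z_2}$, so $h^2\equiv I\pmod{2^a}$. Second, $h^2=I$ implies $h=I$. Indeed, the first non-zero $n_j$ in any factor gives a block $\diag(u^{n_j},u^{-n_j},1)$. This block has infinite order, since $n\mapsto u^n=\exp(n\log u)$ is injective on $\Z_2$.

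Let $\Lambda(2^M)$ be the kernel of reduction modulo $2^M$, and let $\Gamma_M=\Pi^r\Lambda(2^M)$. This is a decreasing sequence of subgroups of finite index in $\Lambda$. We claim that $\Gamma_M$ has no short elements when $M$ is large. Otherwise, by compactness, some $h_l$ is conjugate in $\mathrm{GL}_{d+1}(\Z_2[i])$ to an element $h\in\overline{\Pi^r}$. The first property gives $h_l^2\equiv I\pmod{2^a}$, so $h_l^2=I$. The second property then gives $h=I$, which is a contradiction.

So for large $M$, the group $\Gamma_M$ embeds in $\mathrm{PGL}_{d+1}(\Q_p)$ and $\Gamma_M\backslash\mathcal B$ is a building quotient. These quotients are arbitrarily large. If they were not, the sequence $\Gamma_M$ would stabilize, and a lattice would lie in the virtually abelian group $\overline{\Pi^r}$.

For large $M$, the order of $u$ modulo $2^M$ is a power of two larger than $1$. An element of $\Pi^r\cap\Lambda(2^M)$ therefore has all its $n_j$ even, and lies in the kernel of $\phi$. Hence $\phi$ extends to $\Gamma_M$ through the isomorphism $\Gamma_M/\Lambda(2^M)\cong\Pi^r/(\Pi^r\cap\Lambda(2^M))$. The composition $H^k(E_r)\to H^k(\Gamma_M)\to H^k(\Pi^r)$ is injective, and so the first map is injective.
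\end{proof}

\begin{proof}[Proof of theorem~\ref{thm:tight}]
For $m=2^a$ with $a\ge1$, let $\mathrm{rb}_m(x_1,\dots,x_m)\in\F_2$ indicate that $x_1,\dots,x_m\in E_a$ are distinct. This is a translation-invariant cocycle, so it defines a class in $H^{m-1}(E_a)$.

This class is non-zero. Send $x\in E_a$ to the projection of the basis vector $e_x$ to the reduced regular representation $\{v\in\R^{E_a}:\sum_xv_x=0\}$, and extend affinely to simplices. An $(m-1)$-simplex meets the origin exactly when its labels are distinct, and then it does so once and transversally. So $\mathrm{rb}_m$ represents the mod $2$ Euler class of this representation. That class is the product of the $m-1$ non-zero linear forms in $\F_2[y_1,\dots,y_a]$.

Now write $k=\sum_{l=1}^s(m_l-1)$ with $m_l=2^{a_l}\ge2$, taking the largest possible term at each step. Then $s\le\log_2(k+1)+1$, and $s=1$ if $k+1$ is a power of two. Let $r=\sum_la_l$, so that $E_r=\prod_lE_{a_l}$. The cup product $\alpha$ of the cocycles $\mathrm{rb}_{m_l}$, one on each factor, represents a non-zero class in $H^k(E_r)$.

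Take $X$ and $\phi$ from proposition~\ref{prop:lattice}. Choose a $\phi$-equivariant labeling of the vertices of $\mathcal B$ by $E_r$, uniformly at random. Order the vertices of each face by color, and evaluate $\alpha$ on their labels. The result is a $\Gamma$-invariant cocycle, which descends to a cocycle $z$ on $X$ representing $\phi^*[\alpha]\ne0$.

The vertices of a face lie in different $\Gamma$-orbits, so their labels are independent and uniform. The factors of $\alpha$ read different coordinates of the labels. Therefore $\E\norm z=\prod_l\omega_{m_l}$, and some labeling gives at most this weight. If $s=1$, this is $\omega_{k+1}$. In general, since $\sum_lm_l=k+s$,
$$\prod_{l=1}^s\omega_{m_l}\le\prod_{l=1}^se\sqrt{m_l}\,e^{-m_l}\le e^{-k}(k+1)^{s/2}=e^{-k+O(\log^2(k+1))}.\qedhere$$
\end{proof}

\end{document}
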